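\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}
\title[Critical exponents on manifolds]{The Critical Exponents of Semilinear and Quasilinear Liouville Theorems on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B53; Secondary 35B33, 35J92, 35K92, 58J35}
\keywords{Liouville theorems, critical exponents, $p$-Laplacian, Fujita exponent, Green function, Hardy inequality, volume growth}
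\begin{document}
\begin{abstract}
Let $M$ be a connected noncompact Riemannian manifold and let $p>1$.
We determine the critical exponents $q_E$ and $q_F$ for nonnegative solutions of $-\Delta_pu\ge u^q$ and $u_t-\Delta_pu\ge u^q$, without volume doubling or a Poincar\'e inequality.
On every $M$ we have $q_F=1+1/s_p$, where $s_p$ is the decay rate of the diffusion without reaction.
Under a unit-scale Sobolev inequality, $q_E$ is the infimum of those $q$ for which the power $q-p+1$ of the truncated $p$-Green function is a Hardy weight.
For $p=2$ the two problems are then linked: $q_F(M)=q_E(M\times\R^2)$, and $q_F=2-1/q_E$ if $M$ is nonparabolic.
Neither exponent is a bi-Lipschitz invariant.
Under nonnegative Ricci curvature we also decide the critical case, by proving the converse of the volume criteria of Qin and Sun (for $p>2n/(n+1)$ in the parabolic problem).
\end{abstract}
\maketitle

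\section{Introduction}
A superlinear reaction admits a global positive supersolution only if diffusion carries mass to infinity fast enough.
On a connected noncompact Riemannian manifold $M$ we study this balance for nonnegative solutions of
\begin{align}
 -\Delta_pu&\ge u^q\quad\text{on }M,&&q>p-1,\label{eq:E}\\
 u_t-\Delta_pu&\ge u^q\quad\text{on }M\times(0,\infty),&&q>\max\{1,p-1\}.\label{eq:P}
\end{align}
Here $p>1$ and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. We write $d=q-p+1$ throughout.
In $\R^n$, nonzero solutions exist exactly when $q$ exceeds $n(p-1)/(n-p)$, respectively $p-1+p/n$; the first number is read as $\infty$ if $n\le p$.
Our purpose is to find the two thresholds of a given manifold.

\subsection{Elliptic background}
Let $V(x,r)$ be the volume of the ball $B(x,r)$.
Nonexistence under upper bounds for $V(o,r)$ was studied by Grigor'yan and Kondratiev~\cite{GK10} and by Grigor'yan and Sun~\cite{GS14}, and for $p\ne2$ by Mastrolia, Monticelli and Punzo~\cite{MMP15}.
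Qin and Sun~\cite{QS26} recently proved that on every complete manifold \eqref{eq:E} has only the zero solution if
\begin{equation}\label{eq:volE}
 \int^\infty\frac{r^{pq/(p-1)-1}}{V(o,r)^{d/(p-1)}}\dd r
\end{equation}
diverges. For $p=2$ this had been conjectured by Grigor'yan, Sun and Verbitsky~\cite{GSV20}, who proved the converse under doubling and two-sided Green-function estimates.
In general a volume test gives only a lower bound for the threshold.

For $p=2$ there are also exact criteria in terms of the Green operator \cite{BC98,KV99,GSV20}. Their proofs add supersolutions.
For $p\ne2$, Phuc and Verbitsky~\cite{PV08} replaced the Green operator in $\R^n$ by Wolff potentials.
The underlying estimates of Kilpel\"ainen and Mal\'y~\cite{KM94} extend to spaces with doubling and a Poincar\'e inequality \cite{BMS01,Hara18}.
We know of no earlier determination of the quasilinear threshold that dispenses with such hypotheses.

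\subsection{Parabolic background}
The Euclidean threshold goes back to Fujita~\cite{Fujita} for $p=2$; for $p>2$ see Galaktionov~\cite{Gal94}.
Volume tests on manifolds were obtained in~\cite{MMP17}.
Qin and Sun~\cite{QS26} proved that on every complete manifold \eqref{eq:P} has only the zero solution if
\begin{equation}\label{eq:volP}
 \int^\infty\frac{r^{p-1}}{V(o,r)^d}\dd r
\end{equation}
diverges. Global solutions were constructed under Sobolev hypotheses by Grillo, Meglioli and Punzo~\cite{GMP23}.
For the heat equation, Sun and Xu~\cite{SX22} studied the relation between \eqref{eq:volP} and existence.

Still for $p=2$, Meier~\cite{Meier90} showed that the Fujita exponent of a domain is determined by the decay of its heat semigroup; see also Weissler~\cite{Weissler81}.
The nonexistence half of that result uses the linearity of the semigroup.

\subsection{Results and solution classes}
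The manifold $M$ is smooth and has no boundary. It need not be complete, so Euclidean domains are included.
As in~\cite{QS26}, the inequalities are understood in distributions, with
\[
 u\in L^q_\loc\cap W^{1,p}_\loc\quad\text{in \eqref{eq:E}},\qquad
 u\in L^q_\loc\cap L^p_\loc((0,\infty);W^{1,p}_\loc(M))\quad\text{in \eqref{eq:P}}.
\]
Let $q_E$ and $q_F$ be the infima of the exponents for which \eqref{eq:E} and \eqref{eq:P}, respectively, have a nonzero solution, with $\inf\varnothing=\infty$.

Fix a closed coordinate ball $K$ and an exhaustion of $M$ by smooth relatively compact domains $\Omega_j\supset K$.
Let $h_j$ be $p$-harmonic in $\Omega_j\setminus K$, equal to one on $K$ and to zero outside $\Omega_j$, and put $h=\lim h_j$.
If $M$ is $p$-parabolic, then $h=1$. Otherwise $h$ is comparable to $\min\{g,1\}$, where $g$ is a $p$-Green function.
For an open set $\Omega$, let $\lambda_p(\Omega)$ be the infimum of $\|\nabla\phi\|_p^p/\|\phi\|_p^p$ over $0\ne\phi\in C_c^\infty(\Omega)$.

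Some statements assume that, for some $\chi>1$,
\begin{equation}\label{eq:S}\tag{S}
 \|\phi\|_{p\chi}\le C(\|\nabla\phi\|_p+\|\phi\|_p),\qquad\phi\in C_c^\infty(M).
\end{equation}
This is a condition at the unit scale.
It holds on every Euclidean domain, and on every complete manifold with Ricci curvature bounded below and $\inf_xV(x,1)>0$; see~\cite{Hebey}.

\begin{theorem}[Elliptic exponent]\label{thm:E}
Let $q>p-1$, and consider the Hardy inequality
\begin{equation}\label{eq:H}
 \int_Mh^{q-p+1}|\phi|^p\le C\int_M|\nabla\phi|^p,\qquad\phi\in C_c^\infty(M).
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:E} has a nonzero solution, then \eqref{eq:H} holds.
\item[(b)] If \eqref{eq:S} and \eqref{eq:H} hold, then \eqref{eq:E} has a bounded positive solution for every exponent $q'>q$.
\end{enumerate}
Consequently, under \eqref{eq:S},
\begin{equation}\label{eq:qE}
 q_E=p-1+\limsup_{\eps\downarrow0}\frac{\log\lambda_p(\{h>\eps\})}{\log\eps}.
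\end{equation}
\end{theorem}

Let $\F$ be the set of nonzero, nonnegative, bounded functions with compact support.
For $f\in\F$ let $S_tf$ be the minimal solution of $v_t=\Delta_pv$, $v(0)=f$, and define
\[
 s_p=\sup_{f\in\F}\ \liminf_{t\to\infty}\frac{-\log\|S_tf\|_\infty}{\log t}\in[0,\infty].
\]

\begin{theorem}[Parabolic exponent]\label{thm:P}
Let $M$ be arbitrary and $q>\max\{1,p-1\}$.
\begin{enumerate}
\item[(a)] If \eqref{eq:P} has a nonzero solution, then some $f\in\F$ satisfies
$\|S_tf\|_\infty\le C(p,q)\,t^{-1/(q-1)}$ for all $t>0$.
\item[(b)] If $\int_0^\infty\|S_tf\|_\infty^{q-1}\dd t<\infty$ for some $f\in\F$, then \eqref{eq:P} has a bounded solution whose initial value is a positive multiple of $f$.
\end{enumerate}
Consequently, $q_F=1+1/s_p$.
\end{theorem}

The case $p=2$ of Theorem~\ref{thm:P} is essentially the result of Weissler and Meier.
In that case the elliptic and parabolic thresholds turn out to be governed by one number.

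\begin{theorem}[Linear diffusion]\label{thm:law}
Let $p=2$, assume \eqref{eq:S}, and put $D=2s_2$. Then
\[
 q_F=1+\frac2D,\qquad q_E=1+\frac2{(D-2)_+}.
\]
Moreover $q_F(M)=q_E(M\times\R^2)$, and if $M$ is nonparabolic, then
\begin{equation}\label{eq:law}
 \boxed{q_F=2-\frac1{q_E}.}
\end{equation}
\end{theorem}

Thus every such manifold has the two exponents of a Euclidean space of some real, possibly infinite, dimension $D$.
By \eqref{eq:qE}, its Fujita exponent can be computed from a stationary Hardy inequality.

These theorems leave the values $q=q_E$ and $q=q_F$ undecided.
Under nonnegative Ricci curvature we settle them as well. Here \eqref{eq:S} is not assumed.

\begin{theorem}[Converse of the volume criteria]\label{thm:Ric}
Let $M$ be complete, of dimension $n$, with nonnegative Ricci curvature.
\begin{enumerate}
\item[(a)] Inequality \eqref{eq:E} has a nonzero solution if and only if \eqref{eq:volE} converges.
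\item[(b)] For $p>2n/(n+1)$, inequality \eqref{eq:P} has a nonzero solution if and only if \eqref{eq:volP} converges.
\end{enumerate}
\end{theorem}

The ``only if'' parts are the theorems of~\cite{QS26} quoted above.

\subsection{The mechanism and further consequences}
For $p\ne2$ supersolutions cannot be added, and each problem needs a substitute.
In the elliptic problem we compare with $h^{1-\eps}$.
Its strict superharmonicity controls the gradient terms in a Caccioppoli inequality for the ratio of two functions, and De Giorgi's iteration then bounds that ratio.
In the parabolic problem we apply a convex function to $S_tf$.
This multiplies $v_t$ and $\Delta_pv$ by different factors, but the one-sided estimate of B\'enilan and Crandall~\cite{BC81} has the right sign to control the difference, both for $p<2$ and for $p>2$.

The convergence of \eqref{eq:volE} and \eqref{eq:volP} is unaffected by a bi-Lipschitz change of metric. We show that $q_E$ and $q_F$ are affected, even under bounded geometry.
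Hence no test that is invariant under such changes, such as the usual volume, capacity and isoperimetric tests, can determine them in general.

Section~2 collects the tools.
Section~3 proves Theorem~\ref{thm:E} and deduces the critical curve of the quasilinear Lane--Emden system.
Sections~4, 5 and~6 prove Theorems~\ref{thm:P}, \ref{thm:law} and~\ref{thm:Ric}.
Section~7 contains the examples.

\section{Hardy inequalities and the diffusion flow}
\subsection{Stationary supersolutions}
Write $\A(\xi)=|\xi|^{p-2}\xi$.
Besides the comparison principle, we use two standard local facts; see~\cite{HKM}.
A nonzero nonnegative solution of $-\Delta_pu\ge0$ is locally bounded away from zero.
An increasing, locally bounded sequence of solutions of $-\Delta_pz=F$, with a fixed $F\in L^\infty_\loc$, converges to a solution.

The function $h$ is continuous, $0<h\le1$, and $-\Delta_ph\ge0$.
Comparison on $\Omega_j\setminus K$ shows that every nonzero nonnegative $p$-superharmonic function satisfies
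\begin{equation}\label{eq:uh}
 u\ge ch\quad\text{for some }c>0.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $u\ge0$ be nonzero and let $-\Delta_pu\ge F$, where $0\le F\in L^1_\loc$.
For compactly supported $\phi\in W^{1,p}(M)$ and $0<\kappa\le1$,
\begin{gather}
 \int Fu^{1-p}|\phi|^p\le\int|\nabla\phi|^p,\label{eq:picone}\\
 -\Delta_pu^\kappa\ge\kappa^{p-1}u^{(\kappa-1)(p-1)}F
 +\frac{(1-\kappa)(p-1)}\kappa\,\frac{|\nabla u^\kappa|^p}{u^\kappa},\label{eq:power}\\
 \int|\phi|^p|\nabla\log h|^p\le C\int|\nabla\phi|^p.\label{eq:log}
\end{gather}
\end{lemma}
\begin{proof}
For smooth $\phi$, test with $|\phi|^pu^{1-p}$ and use Young's inequality. This is Picone's inequality \eqref{eq:picone}, and it extends by Fatou's lemma.
Testing with $u^{(\kappa-1)(p-1)}\zeta$, where $0\le\zeta\in C_c^\infty$, gives \eqref{eq:power}.
Apply \eqref{eq:power} to $h^{1/2}$ and then \eqref{eq:picone} to obtain \eqref{eq:log}.
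\end{proof}

\begin{lemma}\label{lem:eig}
The infimum of all $q>p-1$ satisfying \eqref{eq:H} is the right-hand side of \eqref{eq:qE}.
\end{lemma}
\begin{proof}
The upper limit in \eqref{eq:qE} is nonnegative, because $\lambda_p(\{h>\eps\})$ is bounded above.
Inequality \eqref{eq:H} implies $\lambda_p(\{h>\eps\})\ge c\eps^d$.

Conversely, assume this bound for all $0<\eps<1$.
Let $\zeta$ be Lipschitz, zero on $[0,2]$ and one on $[4,\infty)$.
The function $\phi\,\zeta(h/\eps)$ is supported in $\{h>\eps\}$, so \eqref{eq:log} gives
\[
 \int_{\{h\ge4\eps\}}|\phi|^p\le C\eps^{-d}\int|\nabla\phi|^p.
\]
For any $d'>d$, multiply by $\eps^{d'}$ and sum over $\eps=2^{-k}$. This proves \eqref{eq:H} with the weight $h^{d'}$.
\end{proof}

\subsection{The flow without reaction}
For $\Omega=\Omega_j$ let $S_t^\Omega$ be the $L^2(\Omega)$ gradient flow of $\frac1p\int|\nabla v|^p$ with zero boundary values.
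It preserves order, does not increase the supremum norm, and satisfies $\partial_tS_t^\Omega f\in L^2(\Omega)$ locally in $t>0$; see~\cite{Brezis73,DiB93}.
For $f\in\F$, the functions $S_t^{\Omega_j}f$ increase to the weak solution $S_tf$.

For $\lambda>1$, homogeneity and comparison give
$\lambda S^\Omega_{\lambda^{p-2}t}f=S^\Omega_t(\lambda f)\ge S^\Omega_tf$.
Differentiation at $\lambda=1$ yields the B\'enilan--Crandall inequality
\begin{equation}\label{eq:BC}
 (p-2)v_t\ge-v/t,\qquad v=S_t^\Omega f.
\end{equation}
For $p>2$, the function $t^{1/(p-2)}S_tf$ is therefore nondecreasing, and $s_p\le1/(p-2)$.
Hence $1+1/s_p\ge\max\{1,p-1\}$ for every $p>1$.

\section{Proof of the elliptic criterion}
Part~(a) of Theorem~\ref{thm:E} follows from \eqref{eq:picone} with $F=u^q$ and from \eqref{eq:uh}.
Formula \eqref{eq:qE} follows from (a), (b) and Lemma~\ref{lem:eig}.
It remains to prove~(b), so assume \eqref{eq:S} and \eqref{eq:H}, and fix $q'>q$.

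\subsection{Fixed parameters and a weighted Sobolev inequality}
Since $q'+1-p>d$, we can choose $r\in(p,p\chi]$ close to $p$ and $\eps>0$ small so that
\begin{equation}\label{eq:param}
 (1-\eps)(q'+1-r)\ge dr/p,\qquad(1-\eps)(q'+1)\ge q+1.
\end{equation}
Put $H=h^{1-\eps}$ and $\dd\nu=H^{q'+1}\dd x$.
Apply \eqref{eq:H} to $h_j$, whose energies decrease with $j$. In the limit we get $\int h^{q+1}<\infty$.
Hence $\nu(M)<\infty$.

For compactly supported $\phi\in W^{1,p}(M)$ let $\psi=h^{d/p}\phi$.
By \eqref{eq:H} and \eqref{eq:log}, both $\|\psi\|_p$ and $\|\nabla\psi\|_p$ are at most $C\|\nabla\phi\|_p$.
By \eqref{eq:S} and interpolation, so is $\|\psi\|_r$.
Since $h\le1$, the first condition in \eqref{eq:param} gives
\begin{equation}\label{eq:WS}
 \left(\int|\phi/H|^r\dd\nu\right)^{p/r}\le C\int|\nabla\phi|^p.
\end{equation}

\subsection{A Caccioppoli inequality for the ratio}
For $\eta>0$ let $z\in W_0^{1,p}(\Omega_j)$ solve $-\Delta_pz=\eta H^{q'}$.
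It is bounded and positive in $\Omega_j$, and we extend it by zero.
Put $y=z/H$ and $w_k=(z-kH)_+=H(y-k)_+$.
Constants below depend neither on $j$ nor on $\eta$.

Let $1\le k<l\le2$. By \eqref{eq:power}, $-\Delta_p(kH)\ge c|\nabla H|^p/H$.
Subtract this from the equation for $z$ and test with $w_k$. The result is
\begin{equation}\label{eq:test}
 \int_{\{y>k\}}\mathcal D+c\int(y-k)_+|\nabla H|^p\le\eta\int(y-k)_+\dd\nu,
\end{equation}
where $\mathcal D=\langle\A(\nabla z)-\A(k\nabla H),\nabla z-k\nabla H\rangle$.
Monotonicity gives $\mathcal D\ge0$, and Young's inequality gives $\mathcal D\ge\frac12|\nabla z|^p-C|\nabla H|^p$.
On $\{y>l\}$ we have $y-k\ge l-k$, so the second term of \eqref{eq:test} controls the integral of $|\nabla H|^p$ there. Consequently,
\[
 \int|\nabla w_l|^p\le C\int_{\{y>l\}}(|\nabla z|^p+|\nabla H|^p)
 \le\frac{C\eta}{l-k}\int(y-k)_+\dd\nu.
\]
Set $Y(k)=\int(y-k)_+^r\dd\nu$. Applying \eqref{eq:WS} to $w_l$, we obtain
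\begin{equation}\label{eq:Ekey}
 Y(l)^{p/r}\le\frac{C\eta}{l-k}\int(y-k)_+\dd\nu.
\end{equation}

\subsection{Iteration and passage to the limit}
Let $k_i=2-2^{-i}$. In \eqref{eq:Ekey} take $l=k_{i+1}$ and $k=(k_i+k_{i+1})/2$.
Since $(y-k)_+\le(k-k_i)^{1-r}(y-k_i)_+^r$, we find
\begin{equation}\label{eq:iter}
 Y(k_{i+1})\le\bigl(C\eta\,2^{ir}Y(k_i)\bigr)^{r/p}.
\end{equation}
To start the iteration, test the equation for $z$ with $z$. By \eqref{eq:WS} and $\nu(M)<\infty$,
\[
 Y(0)^{p/r}\le C\int|\nabla z|^p=C\eta\int y\dd\nu\le C\eta\,Y(0)^{1/r}.
\]
Thus $Y(k_0)\le Y(0)\le C\eta^{r/(p-1)}$.
Since $r>p$, a sufficiently small $\eta$, independent of $j$, makes \eqref{eq:iter} force $Y(2)=0$. In other words, $z\le2H$.

As $j\to\infty$, the functions $z$ increase to a positive solution of $-\Delta_pz=\eta H^{q'}$ on $M$ with $z\le2H$.
Therefore $-\Delta_pz\ge2^{-q'}\eta z^{q'}$.
Because $q'>p-1$, a small multiple of $z$ solves \eqref{eq:E} with exponent $q'$.
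This proves Theorem~\ref{thm:E}.

\subsection{The Lane--Emden system}
The number $q_E$ determines a whole critical curve.

\begin{corollary}\label{cor:sys}
Assume \eqref{eq:S}. Let $a\ge b>0$ and $ab>(p-1)^2$, and put
\[
 \alpha=\frac{p(a+p-1)}{ab-(p-1)^2}.
\]
The system $-\Delta_pu\ge v^a$, $-\Delta_pv\ge u^b$ has a positive weak solution if $q_E<p-1+p/\alpha$, and none if $q_E>p-1+p/\alpha$.
\end{corollary}
\begin{proof}
In the first case let $w>0$ solve \eqref{eq:E} with $d=p/\alpha$, and put $\kappa=(b+p-1)/(a+p-1)\le1$.
Then $p-1+d=\kappa a$ and $\kappa(p-1)+d=b$.
By \eqref{eq:power}, suitable multiples of $w$ and $w^\kappa$ solve the system.

Conversely, let $(u,v)$ be a positive solution and let $\Omega\Subset\{h>\eps\}$ be a smooth domain.
Let $\phi$ be its first eigenfunction, with $\max\phi=1$ and eigenvalue $\lambda$.
If $u\ge A$ on $\{\phi>t\}$, then comparison gives $v\ge(A^b/\lambda)^{1/(p-1)}(\phi-t)$ there. The analogous implication holds from $v$ to $u$.

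Apply these alternately at the levels $t_i=\frac12-2^{-i-1}$.
The numbers $N_i=\lambda^{-\alpha/p}\inf_{\{\phi>t_{2i}\}}u$ then satisfy
\[
 N_{i+1}\ge c^{i+1}N_i^{ab/(p-1)^2}.
\]
They are bounded, since $u$ is finite almost everywhere on $\{\phi>1/2\}$. Hence $N_0\le C(p,a,b)$.
Together with \eqref{eq:uh}, this gives $\lambda_p(\{h>\eps\})\ge c\eps^{p/\alpha}$.
Formula \eqref{eq:qE} now yields $q_E\le p-1+p/\alpha$.
\end{proof}

\section{Proof of the parabolic criterion}
Write $\beta=1/(q-1)$. Part~(a) of Theorem~\ref{thm:P} is a consequence of the next proposition, since a nonzero solution is nonzero at some Lebesgue time.

\begin{proposition}\label{prop:decay}
Let $u$ solve \eqref{eq:P}, and let $t_1$ be a Lebesgue point of $t\mapsto u(t)\in L^1_\loc(M)$.
If $f\in\F$ and $f\le u(t_1)$, then $\|S_tf\|_\infty\le C(p,q)\,t^{-\beta}$ for every $t>0$.
\end{proposition}

\subsection{A convex profile}
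Put $\theta=\max\{1,p-1\}<q$ and $b=\theta/(q-\theta)$, so that $(b+1)\theta=bq$.
For $\eps>0$ define
\[
 F(y)=y(1-\eps y^{q-1})^{-b},\qquad0\le y<y_*:=\eps^{-\beta}.
\]
The binomial series shows that $F$ is convex, with $F(y)\ge y$ and $F'\ge1$.
With $\sigma=\eps y^{q-1}$ we have $F'=(1-\sigma)^{-b-1}\bigl(1+(b(q-1)-1)\sigma\bigr)$. Hence
\[
 (1-\sigma)^{bq}\bigl((F')^\theta-1\bigr)
 =\bigl(1+(b(q-1)-1)\sigma\bigr)^\theta-(1-\sigma)^{bq}\le C_1\sigma,
\]
where $C_1=C_1(p,q)$.

For $L<y_*$ let $F_L$ agree with $F$ on $[0,L]$ and with its tangent line at $L$ on $[L,\infty)$. Then
\begin{equation}\label{eq:profile}
 y\bigl(F_L'(y)^\theta-1\bigr)\le C_1\eps F_L(y)^q\qquad(y\ge0).
\end{equation}
For $y\le L$ this is the preceding estimate.
For $y>L$ the left-hand side is linear in $y$, while $F_L(y)\ge(y/L)F(L)$ by convexity.

\subsection{The subsolution}
Let $\Omega=\Omega_j$ contain the support of $f$, and set
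\[
 v=S_t^\Omega f,\qquad y=t^\beta v,\qquad z=t^{-\beta}F_L(y),\qquad m=F_L'(y)\ge1.
\]
The function $z$ is bounded and has zero lateral boundary values. It tends to $f$ in $L^2$ as $t\downarrow0$, because $F_L(y)/y\to1$ as $y\downarrow0$.
Since $z\ge v$,
\[
 z_t=mv_t+\frac\beta t(mv-z)\le mv_t+\beta(m-1)\frac vt.
\]

At a fixed time, $\A(\nabla z)=m^{p-1}\A(\nabla v)$, and $m^{p-1}$ is a bounded, continuous, nondecreasing function of $v$.
Approximate it uniformly by smooth nondecreasing functions $\psi(v)$, and test $v_t=\Delta_pv$ with $\psi(v)\zeta$, where $0\le\zeta\in C_c^\infty(\Omega)$.
The term containing $\psi'$ is nonnegative and can be dropped. In the limit, $-\Delta_pz\le-m^{p-1}v_t$. Therefore
\[
 z_t-\Delta_pz\le(m-m^{p-1})v_t+\beta(m-1)\frac vt.
\]

The first term vanishes if $p=2$.
Otherwise $m-m^{p-1}$ is a nonnegative multiple of $2-p$, of modulus at most $m^\theta-1$.
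By \eqref{eq:BC}, the first term is then at most $|p-2|^{-1}(m^\theta-1)v/t$.
Since $v/t=t^{-\beta q}y$, inequality \eqref{eq:profile} gives
\[
 z_t-\Delta_pz\le C_2(p,q)\,t^{-\beta q}y(m^\theta-1)\le C_1C_2\eps z^q.
\]
We fix $\eps=(C_1C_2)^{-1}$, so that $z_t-\Delta_pz\le z^q$.

\subsection{Comparison}
Translate $u$ in time so that $t_1=0$, and put $w=z-u$. In $\Omega\times(0,\infty)$,
\[
 w_t-\operatorname{div}\bigl(\A(\nabla z)-\A(\nabla u)\bigr)\le z^q-u^q.
\]
Take Steklov averages $w_\delta$ in time and test with $(w_\delta)_+$.
This function is admissible: since $u\ge0$, it is bounded and belongs to $W_0^{1,p}(\Omega)$.
As $\delta\downarrow0$, the averaged gradients and fluxes converge strongly in $L^p$ and $L^{p/(p-1)}$.
Using the monotonicity of $\A$ and the boundedness of $z$, we get for almost all $0<t'<t$
\[
 \int_\Omega w_+(t)^2\le\int_\Omega w_+(t')^2+C\int_{t'}^t\!\int_\Omega w_+^2.
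\]

By the choice of $t_1$, there are such times $t'\downarrow0$ along which $w_+(t')\to(f-u(0))_+=0$ in $L^1$. By boundedness the convergence also holds in $L^2$.
Gronwall's lemma gives $z\le u$.

Now let $L\uparrow y_*$. Then $z\to\infty$ wherever $t^\beta v\ge y_*$, so this set has measure zero.
By continuity in $L^2$, we have $S_t^\Omega f\le y_*t^{-\beta}$ for every $t>0$.
Letting $j\to\infty$ proves Proposition~\ref{prop:decay}.

\subsection{Existence}
Part~(b) uses the familiar change of amplitude and time. For small $a_0>0$ the function
\[
 a(\tau)=\left(a_0^{-d}-d\int_0^\tau\|S_sf\|_\infty^{q-1}\dd s\right)^{-1/d}
\]
takes values in $[a_0,2a_0]$.
Hence $t=\int_0^\tau a(s)^{2-p}\dd s$ is a bi-Lipschitz bijection of $(0,\infty)$.
The function $u(t)=a(\tau)S_\tau f$ satisfies
\[
 u_t-\Delta_pu=a^{p-2}a'(\tau)S_\tau f=a^q\|S_\tau f\|_\infty^{q-1}S_\tau f\ge u^q.
\]
Thus \eqref{eq:P} is solvable for every $q>1+1/s_p$. By part~(a), it is not solvable for $q<1+1/s_p$.
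This proves Theorem~\ref{thm:P}.

\section{Linear diffusion: one dimension for both problems}
Let $p=2$, so that $S_t=e^{t\Delta}$ is the minimal heat semigroup.
If $f,f'\in\F$, then $S_1f\ge cf'$. Hence the lower limit defining $s:=s_2$ is the same for all $f\in\F$.

We use two classical facts; see~\cite[Sections~1.4 and~2.4]{Davies}.
By Stein's theorem, $\|\Delta S_t\|_{L^r\to L^r}\le C_r/t$ for $1<r<\infty$.
By Varopoulos' theorem, \eqref{eq:S} is equivalent to a bound $\|S_t\|_{L^1\to L^\infty}\le Ct^{-N}$ for $0<t\le1$ and some $N$.
In particular, \eqref{eq:S} passes to products, and it implies that $S_1$ maps $L^r$ to $L^\infty$.

\subsection{From heat decay to a stationary solution}
Let $\beta=1/(q-1)$ and suppose that $s>1+\beta$.
Choose $f\in\F$ and $\delta>0$ with $\|S_tf\|_\infty\le C(1+t)^{-1-\beta-\delta}$. Define
\[
 U=\int_0^\infty(1+t)^\delta S_tf\dd t,\qquad W=\int_0^\infty(1+t)^{\delta-1}S_tf\dd t.
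\]
Both functions are bounded and positive. Integration by parts in time gives $-\Delta U=f+\delta W$.
Splitting the integral for $U$ at $1+t=T$ shows that
\[
 U\le TW+C_0T^{-\beta}\qquad(T>0).
\]
At each point take $T=(2C_0/U)^{q-1}$. Then $W\ge cU^q$, so a multiple of $U$ solves \eqref{eq:E}.

\subsection{From a stationary solution to heat decay}
Let $u$ be a nonzero solution of \eqref{eq:E}. It is also a solution of \eqref{eq:P}.
Proposition~\ref{prop:decay} and monotone convergence give $S_tu\le Ct^{-\beta}$.
Choose $f\in\F$ with $f\le u^q$.
By comparison, the Green potential $Gf=\int_0^\infty S_\tau f\dd\tau$ is at most $u$. Thus
\begin{equation}\label{eq:SG}
 \|S_tGf\|_\infty\le Ct^{-\beta}.
\end{equation}

Put $R=(t^{-1}-\Delta)^{-1}f$. Then $0\le R\le Gf$ and $\|R\|_1\le t\|f\|_1$. Interpolation gives
\[
 \|S_tR\|_r\le Ct^{-\beta+(1+\beta)/r}.
\]
Since $S_{2t}f=(t^{-1}-\Delta)S_t(S_tR)$, the two facts above imply
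\[
 \|S_{2t+1}f\|_\infty\le C\|S_{2t}f\|_r\le C_r\,t^{-1-\beta+(1+\beta)/r}.
\]
As $r$ is arbitrary, $s\ge1+\beta$.

The two implications show that $q_E=1+1/(s-1)_+$, and Theorem~\ref{thm:P} gives $q_F=1+1/s$.
The heat semigroup of a product factorizes, so $s(M\times\R^2)=s(M)+1$. Hence $q_E(M\times\R^2)=q_F(M)$.

Finally, if $M$ is nonparabolic, then $Gf$ is bounded, and \eqref{eq:SG} holds with $\beta=0$.
The same argument gives
\begin{equation}\label{eq:transient}
 s\ge1\quad\text{if $M$ is nonparabolic and satisfies \eqref{eq:S}}.
\end{equation}
Then $1/q_E=1-1/s=2-q_F$. This proves Theorem~\ref{thm:law}.

\section{The endpoint under nonnegative Ricci curvature}
Let $M$ be as in Theorem~\ref{thm:Ric}. For $r\le R$ we have
\[
 V(x,R)\le(R/r)^nV(x,r),\qquad V(x,2r)\ge(1+c)V(x,r).
\]
The scale-invariant Poincar\'e inequality holds. Moreover, for some $\chi>1$ and every ball $B$ of radius $r$,
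\begin{equation}\label{eq:locS}
 \left(\fint_B|\phi|^{p\chi}\right)^{1/\chi}\le Cr^p\fint_B|\nabla\phi|^p,\qquad\phi\in W_0^{1,p}(B);
\end{equation}
see~\cite{SC02}. Write $V_k=V(o,2^k)$ for $k\ge0$.

\subsection{The elliptic integral}
We follow the Wolff-potential method of~\cite{PV08}.
We use the following estimate from \cite{BMS01,Hara18}. There are $C$ and $\Lambda\ge2$, depending only on $n$ and $p$, such that a continuous $z\ge0$ with $-\Delta_pz=F\ge0$ in $B(x,\Lambda\rho)$ satisfies
\begin{equation}\label{eq:KM}
 z(x)\le C\inf_{B(x,\rho)}z+C\mathbf WF(x),\qquad
 \mathbf WF(x)=\int_0^\infty\left(r^p\fint_{B(x,r)}F\right)^{1/(p-1)}\frac{\dd r}r.
\end{equation}

Put $b_k=(2^{kp}/V_k)^{1/(p-1)}$. Convergence of \eqref{eq:volE} means that
\[
 \sum_kV_kb_k^q=\sum_k2^{kp}b_k^d<\infty.
\]
Define $\Phi(x)=\sum_{j\ge k}b_j$ when $2^k\le1+\operatorname{dist}(o,x)<2^{k+1}$.
Since $b_j\le C2^{-jp/d}$, we have $2^{kp}\Phi(x)^d\le C$.
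Also $\Phi(x)^q\le C\sum_{j\ge k}(1+c/2)^{j-k}b_j^q$, while $V_j\ge(1+c)^{j-k}V_k$. Hence $\int_M\Phi^q<\infty$.

On $B(x,2^{k-1})$ the function $\Phi$ is comparable to $\Phi(x)$.
For $r\ge2^{k-1}$, the volume $V(x,r)$ is comparable to $V(o,r)$.
Splitting the integral in \eqref{eq:KM} at $r=2^{k-1}$ therefore gives
\[
 \mathbf W(\Phi^q)(x)\le C\bigl(2^{kp}\Phi(x)^q\bigr)^{1/(p-1)}+C\sum_{j\ge k}b_j\le C\Phi(x).
\]

Let $z_k\in W_0^{1,p}(B(o,2^k))$ solve $-\Delta_pz_k=\Phi^q$.
Fix $x$, take $k$ large, and put $\rho=2^{k-1}/\Lambda$ and $\ell=\inf_{B(x,\rho)}z_k$.
Testing with $\min\{z_k,\ell\}$ and using \eqref{eq:locS} gives $\ell^pV_k\le C2^{kp}\ell\int\Phi^q$. Thus $\ell\le Cb_k\to0$.
By \eqref{eq:KM}, the $z_k$ increase to a positive function $z\le C\Phi$ with $-\Delta_pz=\Phi^q\ge cz^q$.
A multiple of $z$ solves \eqref{eq:E}, which proves part~(a).

\subsection{Decay of the flow}
Assume $p>2n/(n+1)$. Let $f$ be the indicator of $B(o,1)$, and let $v=S_tf\le1$.
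For a level $a>0$ put $\rho(a,t)=(ta^{p-2})^{1/p}$.
The next lemma is proved by the usual combination of a mass estimate with intrinsic De Giorgi iteration, as in~\cite{DiB93}.
Related bounds on manifolds appear in \cite{GSS26} and the references there.

\begin{lemma}\label{lem:flow}
There is $N_0$ such that $\|v(t)\|_\infty\le a$ whenever $aV(o,\rho(a,t))\ge N_0$.
\end{lemma}
\begin{proof}
Fix $T<\infty$, and let $\mathrm P(N)$ denote the assertion with $N$ in place of $N_0$, for $t\le T$.
Since $p+n(p-2)>0$, the quantity $aV(o,\rho(a,t))$ is bounded for $a\le1$ and $t\le T$.
So $\mathrm P(N)$ holds for large $N$.
It suffices to prove that $\mathrm P(2N)$ implies $\mathrm P(N)$ for $N\ge N_0$, with $N_0$ independent of $T$.

Assume $\mathrm P(2N)$, and let $aV(o,\rho)\ge N$, where $\rho=\rho(a,t)$ and $t\le T$. Put $\alpha=n/(p+n(p-2))$.
For $s\le t$ and $a'=C_0a(t/s)^\alpha$, volume comparison gives
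\[
 \frac{a'V(o,\rho(a',s))}{aV(o,\rho)}\ge\min\bigl\{C_0,\,C_0^{1+n(p-2)/p}\bigr\}\ge2
\]
for a suitable $C_0=C_0(n,p)$. Hence
\begin{equation}\label{eq:rough}
 \|v(s)\|_\infty\le C_0a(t/s)^\alpha\qquad(0<s\le t).
\end{equation}

\emph{The mass estimate.}
Fix $\gamma$ with $\max\{1,p-1\}<\gamma<p-1+p/n$. Then $\alpha(\gamma-1)<1$.
Let $b=\eta a$ and $R=\Lambda\rho$, where $0<\eta\le1\le\Lambda$ will be chosen below. Set
\[
 g(v)=1-(1+v/b)^{1-\gamma/(p-1)},\qquad G(v)=\int_0^vg.
\]
Then $c(v-b)\le G(v)\le v$ and $(g')^{1-p}=Cb^{p-1}(1+v/b)^\gamma$.
Test the equation with $g(v)\zeta^p$, where $\zeta$ is a distance cutoff between $B(x,R)$ and $B(x,2R)$.
Young's inequality absorbs the gradient term and leaves, for $s\le t$,
\[
 \fint_{B(x,R)}v(s)\le Cb+C\fint_{B(x,2R)}f+\frac{Cb^{p-1}}{R^p}\int_0^t\fint_{B(x,2R)}(1+v/b)^\gamma.
\]

Let $X\le1$ be the supremum of the left-hand side over $x\in M$ and $s\le t$.
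By covering, the averages of $v(s)$ over balls of radius $2R$ are at most $CX$.
Those of $f$ are at most $C/V(o,R)\le Ca/N$.
Estimating the factor $(1+v/b)^{\gamma-1}$ by \eqref{eq:rough}, we obtain
\[
 X\le C(\eta+N^{-1})a+C_1\eta^{p-1-\gamma}\Lambda^{-p}(b+X),\qquad C_1\ge1.
\]
Choose $\Lambda^p=2C_1\eta^{p-1-\gamma}$ and $N_0=1/\eta$. Then $X\le C\eta a$, and so
\begin{equation}\label{eq:small}
 \fint_{B(x,\rho)}v(s)\le C\Lambda^n\eta a=C\eta^{1-n(\gamma-p+1)/p}a\qquad(x\in M,\ s\le t).
\end{equation}
The power of $\eta$ is positive by the choice of $\gamma$.

\emph{The pointwise estimate.}
Rescale so that $a=t=\rho=1$, and normalize the measure of $B(x,1)$ to one.
By \eqref{eq:rough}, $v\le2^\alpha C_0$ for $1/2\le s\le1$. Put
\[
 k_i=1-2^{-i-1},\quad Q_i=B(x,\tfrac12+2^{-i-1})\times(\tfrac34-2^{-i-2},1),\quad Y_i=|Q_i\cap\{v>k_i\}|.
\]
Let $w=(v-k_i)_+$, and let $\zeta$ be a cutoff that equals one on $Q_{i+1}$ and vanishes on the parabolic boundary of $Q_i$.
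Testing with $w\zeta^p$ gives
\[
 \sup_s\int w^2\zeta^p+\iint|\nabla(w\zeta)|^p\le C2^{ip}Y_i.
\]

Let $y(s)$ be the measure of the time slice of $Q_{i+1}\cap\{v>k_{i+1}\}$. On this set $w\zeta\ge2^{-i-2}$.
The last display and \eqref{eq:locS} bound both $\sup y$ and $\int y^{1/\chi}\dd s$ by $C^{i+1}Y_i$.
Hence $Y_{i+1}\le C^{i+1}Y_i^{2-1/\chi}$, with $C$ independent of $\eta$.
For small $\eta$, estimate \eqref{eq:small} makes $Y_0$ so small that $Y_i\to0$.
Thus $v\le1$ on $B(x,\frac12)\times(\frac34,1)$. Since $x$ is arbitrary, $\mathrm P(N)$ follows.
\end{proof}

\subsection{The parabolic integral}
Put $a_k=N_0/V_k$ and $t_k=2^{kp}a_k^{2-p}$.
Volume comparison and $p>2n/(n+1)$ show that $t_k$ increases to infinity, with $t_{k+1}\le Ct_k$.
By Lemma~\ref{lem:flow}, $\|v(t)\|_\infty\le a_k$ for $t\ge t_k$. Therefore
\[
 \int_{t_0}^\infty\|v(t)\|_\infty^{q-1}\dd t\le C\sum_kt_ka_k^{q-1}\le C\sum_k\frac{2^{kp}}{V_k^d}.
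\]
The last series converges if \eqref{eq:volP} does.
Theorem~\ref{thm:P}(b) completes the proof of Theorem~\ref{thm:Ric}.

\section{Examples and the limits of the criteria}
\subsection{The exponents are not bi-Lipschitz invariants}
The exponents of a Euclidean sector with Dirichlet conditions depend on its opening~\cite{BL89}.
We reproduce this effect on a complete manifold.

\begin{proposition}\label{prop:QI}
Let $p=2$. There is a complete three-manifold of bounded geometry with $q_E\le3$ and $q_F\le5/3$ which, for every $L>1$, carries a bi-Lipschitz equivalent metric of bounded geometry with $q_E\ge1+L$ and $q_F\ge2-1/(1+L)$.
\end{proposition}
\begin{proof}
Let $\Sigma=\R\times S^1$ have the metric $\dd y^2+\psi(y)^2\dd\vartheta^2$, where $\psi$ is smooth and positive, $\psi=1$ for $y\ge0$, and $\psi=e^{-y}$ for $y\le-1$.
This surface is nonparabolic, so $s_2(\Sigma)\ge1$ by \eqref{eq:transient}.
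Thus $M=\Sigma\times\R$ has $D\ge3$, and Theorem~\ref{thm:law} gives the upper bounds.

The region $y>0$ of $M$ is the product of a flat half-plane and a circle.
In polar coordinates on the half-plane, change the metric to $\dd\varrho^2+\kappa^2\varrho^2\dd\varphi^2$.
Here $1\le\kappa\le L$ is smooth and equals one for $\varrho\le1$ and near $\varphi=0,\pi$.
For $\varrho\ge2$ it depends only on $\varphi$, and equals $L$ when $\pi/4\le\varphi\le3\pi/4$.
The new manifold contains the product of a circle and a truncated flat sector $\{\varrho>2,\ 0<\theta<L\pi/2\}$.

On this sector, $\varrho^{-2/L}\sin(2\theta/L)$ is harmonic and vanishes on the sides and at infinity.
By the maximum principle, every nonzero solution of \eqref{eq:E} dominates a positive multiple of it.
Use \eqref{eq:picone} with cutoffs of radius comparable to $\varrho$, centered on the bisector.
This gives $\varrho^{-2(q-1)/L}\le C\varrho^{-2}$ for large $\varrho$, that is, $q\ge1+L$.
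The bound for $q_F$ follows from \eqref{eq:law}.
\end{proof}

\subsection{The Sobolev hypothesis cannot be omitted}
Consider the hyperbolic surface $\R\times S^1$ with metric $\dd y^2+e^{2y}\dd\vartheta^2$.
Since $|\nabla y|=\Delta y=1$, we have $\lambda_p(M)\ge p^{-p}$. So \eqref{eq:H} holds for every $q>p-1$.

Suppose that $u$ is a nonzero solution of \eqref{eq:E}.
Compare it on $\{-L<y<0\}$ with $p$-harmonic functions of $y$ that vanish at $y=-L$, and let $L\to\infty$. This gives $u\ge c$ on the cusp $\{y<0\}$.
The solutions of $-\Delta_pz=c^q$ that vanish at $y=-L$ and $y=0$ converge to $c^{q/(p-1)}|y|$. A second comparison therefore gives $u\ge c'|y|$ on the cusp.
This contradicts \eqref{eq:picone} for $\phi=\phi_0(y+L)$ with a fixed $\phi_0$ and large $L$.
Thus $q_E=\infty$, and Theorem~\ref{thm:E}(b) fails without \eqref{eq:S}.

\subsection{The relation between the exponents does not extend to all \texorpdfstring{$p$}{p}}
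For $n>p$ and $p>2n/(n+1)$, the exponents of $\R^n$ satisfy $q_F=p-(p-1)/q_E$. One might expect this to extend \eqref{eq:law}.
The half-line $M=(0,\infty)$ satisfies \eqref{eq:S} and is not $p$-parabolic.
It has $q_E=\infty$, because a nonnegative concave function on it is nondecreasing.
We show that nevertheless $q_F>p$ when $p\ge14$.
This reflects the anomalous similarity exponents studied in~\cite{BHV93}.

Let $\mathcal B(\xi)=(1-|\xi|^{p/(p-1)})_+^{(p-1)/(p-2)}$.
The Barenblatt solutions have the form $a(t)\mathcal B((y-y_0)/R(t))$, where $aR$ is constant and $R^pa^{2-p}$ grows linearly at a rate depending only on $p$.
For $f\in\F$, the function $S_tf$ is continuous and nonzero at some positive time.
It then dominates a small such profile, which spreads until its support reaches the origin.

Suppose that $S_{t_j}f\ge a_j\mathcal B((y-R_j)/R_j)$.
Since $\mathcal B(1/2)\ge1/4$, it also dominates the profile with height $a_j/4$, center $5R_j/4$ and radius $R_j/4$.
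That profile spreads until it has radius $R_{j+1}=5R_j/4$ and height $a_{j+1}=a_j/20$.
This happens at a time $t_{j+1}\ge cR_{j+1}^pa_{j+1}^{2-p}$. By induction,
\[
 t_j\|S_{t_j}f\|_\infty^{q-1}\ge cR_j^pa_j^d=c'\bigl((5/4)^p20^{-d}\bigr)^j.
\]
For $p\ge14$ this is unbounded for all $d$ up to some number larger than one.
Theorem~\ref{thm:P}(a) gives $q_F>p$.

\subsection{The critical case}
In $\R^n$ with $n>p$, inequality \eqref{eq:H} holds at $q=q_E$, although \eqref{eq:E} has no nonzero solution there.
So Theorem~\ref{thm:E}(b) is false for $q'=q$.
We do not obtain a necessary and sufficient condition at $q=q_E$ or $q=q_F$ on a general manifold.
Theorem~\ref{thm:Ric}(b) also leaves the range $p\le2n/(n+1)$ open.

\end{document}
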